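# A short proof of decay and modified scattering for the critical two-dimensional Schrödinger equation with general dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang proved global existence, sharp decay and modified scattering for small solutions of $(D_t-F(D))u=\lambda|u|u$ on $\mathbb R^2$, using semiclassical Weyl calculus. We give a short proof of all their theorems. The linear analysis reduces to three identities for one kernel, and these follow from Taylor's formula. No symbolic calculus or Strichartz estimate is used. The proof also removes two hypotheses: $F$ need not be a sum of functions of one variable, and the datum need not lie in $H^2$.

## 1. Results

Consider

$$
(D_t-F(D))u=\lambda|u|u,\qquad u(1)=\varepsilon u_0,\qquad t\ge1,\ x\in\mathbb R^2, \tag{1}
$$

where $D_t=-i\partial_t$, $D=-i\nabla$, and $\mu:=\operatorname{Im}\lambda\ge0$. Primes denote gradients and Hessians. Let $C_b^\infty$ denote the smooth functions (scalar, vector or matrix valued) that are bounded together with all their derivatives. We assume that $F$ is smooth and real, with

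$$
F''\in C_b^\infty,\qquad F''\ge cI\quad\text{for some }c>0, \tag{H}
$$

and that

$$
\|u_0\|_2+\sum_{k=1}^2\big\|\big(x_k+(\partial_kF)(D)\big)^2u_0\big\|_2\le1. \tag{2}
$$

**Theorem 1.** *There are $\varepsilon_0,C>0$, depending only on $F$ and $\lambda$, with the following property. For $0<\varepsilon\le\varepsilon_0$, problem (1) has a unique solution $u\in C([1,\infty);L^2)\cap L^6_{\rm loc}([1,\infty);L^3)$, and*

$$
\|u(t)\|_\infty\le C\varepsilon t^{-1}\qquad(t\ge1).
$$

The asymptotics require some notation. The uniformly convex function $\xi\mapsto y\cdot\xi+F(\xi)$ has a unique critical point $\eta(y)$. Thus $\eta$ is the diffeomorphism inverse to $-F'$. Put $w(y)=y\cdot\eta(y)+F(\eta(y))$. Then

$$
w'=\eta,\qquad w''=-F''(\eta)^{-1}.
$$

Hence $-w''$ is uniformly positive definite, and $w''\in C_b^\infty$ by induction. Define

$$
v(t,y)=t\,e^{-itw(y)}u(t,ty).
$$

Liu and Zhang [8] state their asymptotics in terms of a cut-off version of $v$. Fix $\gamma\in C_c^\infty(\mathbb R^2)$ equal to $1$ near $0$, and set

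$$
P_tf(y)=\frac{t^2}{4\pi^2}\iint e^{it[(y-\tilde y)\cdot\xi-w(y)+w(\tilde y)]}\,
\gamma\Big(\sqrt t\,\big(\tfrac{y+\tilde y}2+F'(\xi)\big)\Big)f(\tilde y)\,d\xi\,d\tilde y .
$$

Their function $v_\Lambda$ is exactly $e^{itw}P_tv$. Our argument does not need $P_t$. We include it to recover their statements as written.

Errors are measured by

$$
[f]_t=t\|f\|_2+t^{1/2}\|f\|_\infty .
$$

We write $f=\mathcal O$ if $[f(t)]_t\le C\varepsilon t^{C\varepsilon}$ for all $t\ge1$. Constants, including those implicit in $\lesssim$, depend only on $F$, $\lambda$ and, where it occurs, $\gamma$.

**Theorem 2.** *Let $\varepsilon$ be sufficiently small. Let $b$ be either $v$ or $P_tv$, and put $\Phi(t,y)=\int_1^t|b(s,y)|\,ds/s$.*

*(a) There is a unique $z_+\in L^2\cap L^\infty$ with $e^{-i\lambda\Phi}b=z_++\mathcal O$.*

*(b) Put $\phi_+=\int_1^\infty\big(|b|e^{\mu\Phi}-|z_+|\big)\,ds/s$ and*

$$
S=\begin{cases}|z_+|\log t+\phi_+,&\mu=0,\\ \mu^{-1}\log\big(1+\mu|z_+|\log t+\mu\phi_+\big),&\mu>0.\end{cases}
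$$

*Then $v=e^{i\lambda S}z_++\mathcal O$. That is,*

$$
u(t,x)=t^{-1}e^{itw(x/t)+i\lambda S(t,x/t)}z_+(x/t)+R(t,x),
$$

*with $\|R(t)\|_\infty\lesssim\varepsilon t^{-3/2+C\varepsilon}$ and $\|R(t)\|_2\lesssim\varepsilon t^{-1+C\varepsilon}$.*

*(c) As $t\to\infty$, $\|u(t)-e^{i\lambda S(t,\cdot/t)}e^{itF(D)}u_+\|_2\to0$, where $u_+$ is the $L^2$ Fourier integral*

$$
u_+(x)=-\frac i{2\pi}\int e^{ix\cdot\eta(y)}\frac{z_+(y)}{\sqrt{\det F''(\eta(y))}}\,dy .
$$

*(d) If $\mu>0$ and $u_0\ne0$, then $(t\log t)\|u(t)\|_\infty\to1/\mu$.*

### Previous work

For $F=|\xi|^2/2$, small-data decay and modified scattering are due to Hayashi and Naumkin [5] when $\mu=0$, and to Shimomura [10] when $\mu>0$. Cazenave and Naumkin [2] found the limit in (d) for a class of nonvanishing data. In one dimension, general symbols were treated by Zhang [11], using Delort's semiclassical method [3], and by Ifrim and Tataru [6], using wave packets.

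For (1), the best result and the only proof known to me are those of Liu and Zhang [8]. Their standing assumption is that $F=F_1(\xi_1)+F_2(\xi_2)$ is a second-order classical elliptic symbol with $0<c_k\le F_k''\le d_k$. A second-order symbol has bounded derivatives of order at least two, so (H) holds. These bounds are used throughout [8], starting with its Lemma 2.1; see also the remark at the end of this paper. Their condition on the datum is (2) with $\|u_0\|_{H^2}$ in place of $\|u_0\|_2$.

Thus Theorem 1 contains Theorem 1.1 of [8]. Theorem 2 with $b=P_tv$ contains Theorems 1.2–1.4 of [8], whose $\psi_+$ is our $\mu\phi_+$.

### What is new

The main contribution is the proof. The argument of [8] uses Weyl calculus in the borderline class $S_{1/2}$, six lemmas on Moyal products, five remainder lemmas, a Leibniz rule for pseudodifferential vector fields, and Strichartz estimates. We replace all of this by Proposition 4, which follows from the three identities (5). Theorem 1 is proved in Sections 2 and 3. The results also extend to non-separable $F$ and to data outside $H^2$.

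Several ideas are borrowed. Coupling a slowly growing weighted norm to a pointwise ODE is the scheme of [5]. Factorizing the free flow and estimating the remaining oscillatory operator is the technique that Hayashi, Naumkin and their coauthors developed for specific non-quadratic symbols; see [9]. The integrating factor in Section 4 follows [10, 8].

Besides basic Fourier analysis and Schur's test, we use only two standard facts. The first is the pair of Agmon and Gagliardo–Nirenberg inequalities on $\mathbb R^2$:

$$
\|f\|_\infty^2\lesssim\|f\|_2\|f\|_{H^2},\qquad \|\nabla f\|_4^2\lesssim\|f\|_\infty\|f\|_{H^2}. \tag{3}
$$

The second is the leading term of stationary phase. Suppose a smooth real function $\psi$ on $\mathbb R^2$ has a single critical point $\xi_0$, with $\psi(\xi_0)=0$ and $\psi''(\xi_0)>0$. Then, for $g\in C_c^\infty$,

$$
\lim_{t\to\infty}\frac t{2\pi}\int e^{it\psi}g\,d\xi=\frac{i\,g(\xi_0)}{\sqrt{\det\psi''(\xi_0)}}. \tag{4}
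$$

## 2. The linear flow

Let $\hat f=\mathcal Ff$ be the unitary Fourier transform. Set

$$
\Psi(y,\xi)=y\cdot\xi+F(\xi)-w(y),\qquad E(t,y,\xi)=\frac t{2\pi}e^{it\Psi(y,\xi)},
$$

and define

$$
W_tg(y)=\int E\,g(\xi)\,d\xi=te^{-itw(y)}\big(\mathcal F^{-1}e^{itF}g\big)(ty),
\qquad
Wg(y)=\frac{i\,g(\eta(y))}{\sqrt{\det F''(\eta(y))}}.
$$

These operators are unitary on $L^2$, and $W_t^{\pm1}$ is strongly continuous in $t$. We first check that inserting an amplitude preserves $L^2$ boundedness.

**Lemma 3.** *For $a\in C_b^\infty(\mathbb R^4)$, the operators $T_t[a]g(y)=\int E\,a(y,\xi)g(\xi)\,d\xi$ are bounded on $L^2$, uniformly in $t\ge1$.*

*Proof.* Remove the unimodular factors $e^{itF(\xi)}$ and $e^{-itw(y)}$, and put $x=ty$. It remains to bound

$$
Kg(x)=\int e^{ix\cdot\xi}a_t(x,\xi)g(\xi)\,d\xi,\qquad a_t(x,\xi)=a(x/t,\xi).
$$

Each derivative of $a_t$ is bounded uniformly in $t\ge1$, so this is the Calderón–Vaillancourt theorem [1]. We include the standard wave packet proof (cf. [4]).

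For $Z=(Z_1,Z_2)\in\mathbb R^2\times\mathbb R^2$, let $\varphi_Z(x)=e^{iZ_2\cdot x-|x-Z_1|^2}$. By Plancherel, $f\mapsto\langle f,\varphi_Z\rangle$ is a constant multiple of an isometry from $L^2(\mathbb R^2)$ into $L^2(\mathbb R^4)$. So it suffices to bound the operator with kernel $\langle K\varphi_Z,\varphi_Y\rangle$. After translating $x$ and $\xi$, the modulus of this kernel is

$$
\left|\iint e^{i(Z_1-Y_2)\cdot x+i(Z_2+Y_1)\cdot\xi}\Big\{e^{ix\cdot\xi-|x|^2-|\xi|^2}a_t(x+Y_1,\xi+Z_1)\Big\}\,dx\,d\xi\right| .
$$

The function in braces is Schwartz, uniformly in $t,Y,Z$. The kernel is therefore bounded by $C_a(1+|Z_1-Y_2|+|Z_2+Y_1|)^{-5}$, and Schur's test applies. ∎

**Proposition 4.** *For $t\ge1$ and $g\in H^2$,*

$$
\|W_tg\|_{H^2}+\|W_t^{-1}g\|_{H^2}+\|Wg\|_{H^2}+[(W_t-W)g]_t\lesssim\|g\|_{H^2}.
$$

*Proof.* **Three identities.** Put $p=\nabla_\xi\Psi=y+F'(\xi)$. For fixed $\xi$, both $\Psi$ and $\nabla_y\Psi=\xi-\eta(y)$ vanish at $y=-F'(\xi)$. Taylor's formula in $y$ at this point gives

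$$
\nabla_y\Psi=Ap,\qquad \Psi=p\cdot Qp,
$$

where

$$
A=-\int_0^1w''\big(\tau p-F'(\xi)\big)\,d\tau,\qquad Q=-\int_0^1(1-\tau)\,w''\big(\tau p-F'(\xi)\big)\,d\tau .
$$

The real matrix $A$ is uniformly positive definite, and $A,A^{-1},Q\in C_b^\infty(\mathbb R^4)$.

At $p=0$ we have $Q=\frac12F''(\xi)^{-1}$, so $\operatorname{tr}(QF''(\xi))=1$ there. Taylor's formula in $y$ therefore also gives

$$
1-\operatorname{tr}(QF''(\xi))=q\cdot p\quad\text{with } q\in C_b^\infty(\mathbb R^4).
$$

Now

$$
\nabla_\xi E=itpE,\qquad \partial_{\xi_j}\partial_{\xi_k}E=it\,(\partial_j\partial_kF+itp_jp_k)E,\qquad t\partial_tE=(1+it\Psi)E .
$$

Consequently

$$
\nabla_yE=A\nabla_\xi E,\qquad
\nabla_\xi E=A^{-1}\nabla_yE,\qquad
it^2\partial_tE=\sum_{j,k}Q_{jk}\partial_{\xi_j}\partial_{\xi_k}E+q\cdot\nabla_\xi E. \tag{5}
$$

All coefficients on the right sides lie in $C_b^\infty$ and are independent of $t$.

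**The $H^2$ bounds.** By density we may take $g\in C_c^\infty$. The first identity and an integration by parts give

$$
\partial_{y_j}T_t[a]g=T_t\Big[\partial_{y_j}a-\sum_k\partial_{\xi_k}(aA_{jk})\Big]g-\sum_kT_t[aA_{jk}]\,\partial_kg .
$$

Apply this twice to $W_t=T_t[1]$. Lemma 3 then gives $\|W_tg\|_{H^2}\lesssim\|g\|_{H^2}$.

The operator $W_t^{-1}=W_t^*$ has kernel $\overline E$, with the roles of $y$ and $\xi$ exchanged. The same argument bounds it on $H^2$, using the second identity and the adjoints of the operators in Lemma 3.

**Convergence.** By the third identity, two integrations by parts and Lemma 3,

$$
\|\partial_tW_tg\|_2\lesssim t^{-2}\|g\|_{H^2}.
$$

So $W_tg$ converges in $L^2$, and (4) identifies the limit as $Wg$. Integrating from $t$ to $\infty$ gives $\|(W_t-W)g\|_2\lesssim t^{-1}\|g\|_{H^2}$. Weak compactness gives $\|Wg\|_{H^2}\lesssim\|g\|_{H^2}$. Finally, by (3),

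$$
\|(W_t-W)g\|_\infty^2\lesssim\|(W_t-W)g\|_2\,\|(W_t-W)g\|_{H^2}\lesssim t^{-1}\|g\|_{H^2}^2 .\qquad∎
$$

## 3. Proof of Theorem 1

**The nonlinearity.** For $N(f)=|f|f$ we have

$$
\|N(f)-N(\tilde f)\|_2\le(\|f\|_\infty+\|\tilde f\|_\infty)\|f-\tilde f\|_2,
\qquad
\|N(f)\|_{H^2}\lesssim\|f\|_\infty\|f\|_{H^2}. \tag{6}
$$

The first bound follows from the corresponding pointwise inequality. For the second, consider $N_\delta(\zeta)=(|\zeta|^2+\delta^2)^{1/2}\zeta$. Its first derivatives are $O(|\zeta|+\delta)$, and its second derivatives are bounded uniformly in $\delta>0$. The chain rule gives

$$
\|N_\delta(f)\|_{H^2}\lesssim(\|f\|_\infty+\delta)\|f\|_{H^2}+\|\nabla f\|_4^2 .
$$

Apply (3) and let $\delta\to0$.

**Local existence.** Put $g(t)=e^{-itF}\hat u(t)$, so that $v=W_tg$. Equation (1) becomes

$$
\partial_tg=i\lambda t^{-1}W_t^{-1}N(W_tg). \tag{7}
$$

The unitary map $e^{-iF}\mathcal F$ conjugates $x_k+(\partial_kF)(D)$ to $i\partial_{\xi_k}$. Thus (2) gives $\|g(1)\|_{H^2}\le C_0\varepsilon$.

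Consider the ball $\|g\|_{H^2}\le2\rho$. By Proposition 4 and (6), the right side of (7) has $H^2$ norm $O(\rho^2)$ on this ball, and is $O(\rho)$-Lipschitz for the $L^2$ metric. The ball is complete in that metric. Picard iteration in $C_tL^2$, as in [7], therefore solves (7) for a time $\gtrsim1/\rho$ from any datum of $H^2$ norm at most $\rho$. So the solution continues as long as

$$
M(t):=\|g(t)\|_{H^2}
$$

stays bounded. It satisfies

$$
\|v\|_\infty\lesssim M,\qquad \|\partial_tg\|_{H^2}\lesssim t^{-1}\|v\|_\infty M. \tag{8}
$$

In particular $M$ is continuous.

**The pointwise equation.** Put $z=Wg$. The functions $v$, $z$ and $\partial_tz$ are continuous in $t$ with values in $L^2$, and locally bounded in $H^2$. By (3) they are continuous in $(t,y)$. Since $W_t\partial_tg=i\lambda t^{-1}|v|v$, we have

$$
\partial_tz=i\lambda t^{-1}|v|z+r,\qquad r=i\lambda t^{-1}|v|(v-z)+(W-W_t)\partial_tg. \tag{9}
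$$

Proposition 4 and (8) give

$$
[v-z]_t\lesssim M,\qquad [r]_t\lesssim t^{-1}\|v\|_\infty M. \tag{10}
$$

**The bootstrap.** Suppose that $M(t)\le2C_0\varepsilon t^{1/8}$ on $[1,T]$. By (8) and (10),

$$
\|r\|_\infty\lesssim t^{-3/2}M^2\lesssim\varepsilon^2t^{-5/4}.
$$

Since $\operatorname{Re}(i\lambda)=-\mu\le0$, equation (9) implies

$$
\|z(t)\|_\infty\le\|z(1)\|_\infty+\int_1^t\|r\|_\infty\,ds\lesssim\varepsilon .
$$

Hence $\|v\|_\infty\le\|z\|_\infty+Ct^{-1/2}M\lesssim\varepsilon$. Now (8) and Gronwall's inequality give $M(t)\le C_0\varepsilon t^{C\varepsilon}$, with $C$ independent of $T$.

If $C\varepsilon\le1/8$, this strictly improves the assumption. By continuity the solution is global, and

$$
M(t)\le C_0\varepsilon t^{C\varepsilon},\qquad \|v(t)\|_\infty+\|z(t)\|_\infty\lesssim\varepsilon\qquad(t\ge1). \tag{11}
$$

Thus $\|u(t)\|_\infty=t^{-1}\|v(t)\|_\infty\lesssim\varepsilon t^{-1}$. Since $u\in C([1,\infty);L^2)$ is bounded, it also lies in $L^6_{\rm loc}([1,\infty);L^3)$.

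**Uniqueness.** Let $\tilde u$ be any solution in the stated class, and put $d=\tilde u-u$. Then $\partial_td=iF(D)d+i\lambda n$, where

$$
n=N(\tilde u)-N(u)=|\tilde u|d+(|\tilde u|-|u|)u .
$$

Since $\mu\ge0$, we have $\operatorname{Re}(i\lambda n\bar d)\le|\lambda||u||d|^2$. Therefore

$$
\|d(t)\|_2^2=2\operatorname{Re}\int_1^t\!\!\int i\lambda n\bar d\,dx\,ds\le2|\lambda|\int_1^t\|u\|_\infty\|d\|_2^2\,ds .
$$

To justify the equality, mollify in $x$, which commutes with $F(D)$. Then pass to the limit, using $d\in L^3$ and $n\in L^{3/2}$ on $[1,t]\times\mathbb R^2$. Gronwall's inequality gives $d=0$. ∎

## 4. Proof of Theorem 2

Take $\varepsilon$ so small that each of the finitely many exponents $C\varepsilon$ below is at most $1/4$. The class $\mathcal O$ is then preserved by multiplication by functions bounded by $Ct^{C\varepsilon}$, and by the map $f\mapsto\int_t^\infty f(s)\,ds/s$.

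By (10) and (11), $v-z=\mathcal O$ and $t\,r=\mathcal O$. Also $b$ is continuous and $b-v=\mathcal O$. This is trivial for $b=v$. For $b=P_tv$ it follows from Lemma 5 below, since $\|v\|_{H^2}\lesssim M$.

**(a)** We have $\|b\|_\infty\lesssim\varepsilon$, so $1\le|e^{-i\lambda\Phi}|=e^{\mu\Phi}\le t^{C\varepsilon}$. By (9),

$$
t\partial_t\big(e^{-i\lambda\Phi}z\big)=e^{-i\lambda\Phi}\big(t\,r+i\lambda(|v|-|b|)z\big)=\mathcal O .
$$

Hence $e^{-i\lambda\Phi}z$ has a limit $z_+$ in $L^2\cap L^\infty$, and $e^{-i\lambda\Phi}z=z_++\mathcal O$. Since $b=z+\mathcal O$, this proves (a). Setting $t=1$ shows that $\|z_+\|_\infty\lesssim\varepsilon$.

**(b)** By (a), $|b|e^{\mu\Phi}-|z_+|=\mathcal O$. So $\phi_+$ is well defined, $\|\phi_+\|_\infty\lesssim\varepsilon$, and the functions

$$
h_1=\int_1^t|b|e^{\mu\Phi}\,\frac{ds}s,\qquad h_2=|z_+|\log t+\phi_+
$$

differ by $\mathcal O$. We may assume that $\mu\|\phi_+\|_\infty\le1/2$.

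Let $\ell(h)=h$ if $\mu=0$, and $\ell(h)=\mu^{-1}\log(1+\mu h)$ if $\mu>0$. Then $S=\ell(h_2)$. Also $\Phi=\ell(h_1)$, because $h_1=\int_1^te^{\mu\Phi}\partial_s\Phi\,ds$.

Both $h_1$ and $h_2$ take values in the interval $\{h:\mu h\ge-1/2\}$. On this interval,

$$
|e^{i\lambda\ell(h)}|=(1+\mu h)^{-1}\le2,\qquad \Big|\frac d{dh}e^{i\lambda\ell(h)}\Big|=|\lambda|(1+\mu h)^{-2}\le4|\lambda| .
$$

Therefore $e^{i\lambda\Phi}-e^{i\lambda S}=\mathcal O$. Since $v=e^{i\lambda\Phi}z_++\mathcal O$ by (a), part (b) follows.

**(c)** The substitution $\xi=\eta(y)$ shows that $\hat u_+=W^{-1}z_+$. Undoing the dilation and the phase, and using (b),

$$
\|u(t)-e^{i\lambda S(t,\cdot/t)}e^{itF(D)}u_+\|_2
=\|v-e^{i\lambda S}W_t\hat u_+\|_2
\le o(1)+2\|(W-W_t)\hat u_+\|_2 .
$$

By Proposition 4 and density, the unitary operators $W_t$ converge strongly to $W$ on $L^2$. So the right side tends to zero.

**(d)** By (7) and (11),

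$$
\frac d{dt}\|v\|_2^2=\frac d{dt}\|g\|_2^2=-\frac{2\mu}t\|v\|_3^3\ge-\frac{C\varepsilon}t\|v\|_2^2 .
$$

Hence $\|v(t)\|_2\ge\varepsilon\|u_0\|_2\,t^{-1/4}$. If $z_+$ were zero, (b) would give $\|v(t)\|_2\lesssim t^{-3/4}$, a contradiction. So $z_+\ne0$. By (b), uniformly in $y$,

$$
|v|\log t=\frac{|z_+|\log t}{1+\mu\phi_++\mu|z_+|\log t}+o(1).
$$

Since $\frac12\le1+\mu\phi_+\le\frac32$, the supremum of the fraction lies between

$$
\frac{\|z_+\|_\infty\log t}{\frac32+\mu\|z_+\|_\infty\log t}\qquad\text{and}\qquad\frac1\mu .
$$

It therefore tends to $1/\mu$. ∎

## 5. The cut-off

The next lemma is needed only for the choice $b=P_tv$ in Theorem 2.

**Lemma 5.** *For $t\ge1$ and $f\in H^2$, we have $[P_tf-f]_t\lesssim\|f\|_{H^2}$. Moreover, $P_tv$ is continuous in $(t,y)$.*

*Proof.* Put $s=t^{-1/2}$. In the definition of $P_t$, substitute $\tilde y=y-sx$ and $\xi=\eta(m)+s\zeta$, where $m=y-sx/2$. Using $m=-F'(\eta(m))$, $w'=\eta$ and Taylor's formula, we obtain $P_tf=J(s)$, where

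$$
J(s)(y)=\int e^{i\theta}\,k(s,y-sx/2,x)\,f(y-sx)\,dx \tag{12}
$$

and

$$
k(s,m,x)=\frac1{4\pi^2}\int e^{ix\cdot\zeta}\gamma(B\zeta)\,d\zeta,\qquad B=\int_0^1F''(\eta(m)+\tau s\zeta)\,d\tau,
$$

$$
\theta=\frac14\int_0^1(1-\tau)\;x\cdot\big[w''(m-\tau sx/2)-w''(m+\tau sx/2)\big]x\,d\tau .
$$

Both $k$ and $\theta$ are smooth for $0\le s\le1$.

Since $cI\le B\le CI$, the function $\zeta\mapsto\gamma(B\zeta)$ is supported in a fixed ball and equals $1$ on a smaller fixed ball. All its derivatives in $(s,m,\zeta)$ are bounded. Hence $k$ and its derivatives are Schwartz in $x$, uniformly in $(s,m)$. By Fourier inversion,

$$
\int\Pi(x)\,k(s,m,x)\,dx=\Pi(0)\qquad\text{for every polynomial }\Pi. \tag{13}
$$

The derivatives of $\theta$ in $(s,y)$ grow at most polynomially in $x$, uniformly in $(s,y)$. So the kernel in (12) and its $(s,y)$ derivatives decay rapidly in $x$, uniformly in $(s,y)$. The continuity of $P_tv$ follows by dominated convergence. Minkowski's inequality gives, first for Schwartz $f$ and then by density,

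$$
\|J(s)\|_{H^2}+\|\partial_s^2J(s)\|_2\lesssim\|f\|_{H^2}.
$$

At $s=0$ we have $\theta=0$, and $\partial_s\theta$ is a homogeneous cubic polynomial in $x$. Thus (13) gives $J(0)=f$. By (13) and its derivatives in $s$ and $m$,

$$
\partial_sJ(0)(y)=\int\Big[\big(\partial_sk-\tfrac12x\cdot\nabla_mk+ik\,\partial_s\theta\big)f(y)-k\,x\cdot\nabla f(y)\Big]_{s=0,\,m=y}dx=0 .
$$

Taylor's formula in $s$ gives $\|P_tf-f\|_2\lesssim t^{-1}\|f\|_{H^2}$. The $L^\infty$ bound follows from this, the $H^2$ bound and (3). ∎

**Remark (the symbol assumption).** The bounds on higher derivatives of $F$ cannot be omitted from Theorem 2, or from Theorem 1.3 of [8], even when $\lambda=0$. Take

$$
F=F_1(\xi_1)+\tfrac12\xi_2^2,\qquad F_1''=2+\sin(e^{\xi_1^4}),
$$

and let $g$ be a small nonzero multiple of $e^{-|\xi|^2}$. Then $v=W_tg\to Wg$ pointwise, by stationary phase in each variable, with one integration by parts for the tails. Also $|v(t,y)|=t|u(t,ty)|$ has Lipschitz constant $O(t^2)$ in $y$.

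A uniform convergence rate $O(t^{-1/4})$ would therefore make $|Wg|$ uniformly Hölder continuous. Since $F'$ is Lipschitz, the same would hold for $e^{-\xi_1^2}F_1''(\xi_1)^{-1/2}$. But for large $\xi_1$ this function oscillates by $\gtrsim e^{-\xi_1^2}$ over distances $\lesssim e^{-\xi_1^4}$.
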